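\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\calP}{\mathcal P}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title[Subequations with the Minimum Principle]{A Characterisation of the Subequations that Satisfy the Minimum Principle}
\author{Claude}
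\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a constant-coefficient primitive subequation with the Negativity Property. Ross and Witt Nystr\"om proved that when $F$ is convex, the marginal function
$$g(x)=\inf_y f(x,y)$$
of an $F\#\calP$-subharmonic function on a pseudoconvex domain with connected fibres is $F$-subharmonic. They suggested that convexity should not be needed.

We determine exactly which such $F$ satisfy this minimum principle, in the real, complex and quaternionic cases. Outside a vacuous case, the condition is that an explicit subset of $F$, its core, be convex in the Hessian variable. Thus no convexity in the value or the gradient is required, whereas the principle fails for every non-convex $F$ that depends only on the Hessian. We also prove a minimum principle for variable coefficients under a Lipschitz-type condition, and show that no H\"older condition can replace it.
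\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infimum of subsolutions is rarely a subsolution, but there are two classical exceptions. Minimising a convex function $f(x,y)$ over $y$ gives a convex function of $x$. And by a theorem of Kiselman \cite{Kiselman}, minimising a plurisubharmonic function $f(z,w)$ over $w$ gives a plurisubharmonic function of $z$, provided $f$ is invariant under rotation of $w$.

Ross and Witt Nystr\"om \cite{RWN} showed that both are cases of one theorem about convex subequations in the sense of Harvey--Lawson. They conjectured that it extends to a much larger class, and expected convexity to be an artefact of their method. They also asked whether there is a quaternionic version. This paper answers these questions.

\begin{center}*\end{center}

Let $X\subset\R^n$ be open and let $J^2(X)=X\times\R\times\R^n\times\Sym^2_n$ be its space of $2$-jets $(x,r,p,A)$. A \emph{primitive subequation} is a closed set $F\subset J^2(X)$ that is preserved when a semipositive matrix is added to $A$. It has the \emph{Negativity Property} if it is also preserved when $r$ is decreased. An upper-semicontinuous function is \emph{$F$-subharmonic} if $F$ contains the $2$-jet of every $\mathcal C^2$ function that touches it from above. A function on an open subset of $X\times\R^m$ is \emph{$F\#\calP$-subharmonic} if it is locally convex in the second variable and $F$-subharmonic along the graph of every affine map $\R^n\to\R^m$. A domain is \emph{pseudoconvex} for a given subequation if it carries a continuous exhaustion that is subharmonic for it.

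Write $\pi$ for the projection to $X$, and $\Omega_x=\{y:(x,y)\in\Omega\}$.

\begin{definition*}[\cite{RWN}]
$F$ satisfies the \emph{minimum principle} if, for every $m\ge1$ and every $F\#\calP$-pseudoconvex domain $\Omega\subset X\times\R^m$ with connected fibres $\Omega_x$,
\begin{enumerate}[(i)]
\item $\pi(\Omega)$ is $F$-pseudoconvex, and
\item the \emph{marginal function} $g(x)=\inf_{y\in\Omega_x}f(x,y)$ of every $F\#\calP$-subharmonic $f$ on $\Omega$ is $F$-subharmonic.
\end{enumerate}
\end{definition*}

In the complex and quaternionic versions $y$ is replaced by $w\in\mathbb C^m$ or $w\in\mathbb H^m$, and $\Omega$ and $f$ depend on $w$ only through $|w_1|,\dots,|w_m|$ (see Section \ref{sec:complex}).

It turns out that the principle is decided by the following part of $F$.

\begin{definition*}
The \emph{core} $F^\flat$ of $F$ is the set of jets $(x,r,p,A)$ for which there is a $K\ge0$ with
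$$(x,\,r,\,p+q,\,A+Kqq^t)\in F\quad\text{for all }q\in\R^n.$$
\end{definition*}

For $G\subset J^2(X)$ we call $G_{x,r,p}=\{A:(x,r,p,A)\in G\}$ a \emph{Hessian fibre} of $G$. If these do not depend on $x$ then $G$ is \emph{constant coefficient}, and we drop $x$ from the notation.

\begin{maintheorem}
Let $F$ be a real, complex or quaternionic constant-coefficient primitive subequation with the Negativity Property. Then $F$ satisfies the minimum principle if and only if at least one of the following holds:
\begin{enumerate}
\item $F^\flat_{r,p}$ is convex for every $(r,p)$.
\item $F^\flat_{r,p}$ is empty for some $(r,p)$.
\end{enumerate}
Moreover, (2) holds precisely when the principle is vacuous, meaning that there is no domain to which it applies.
\end{maintheorem}

Condition (1) holds whenever the Hessian fibres of $F$ itself are convex. The Main Theorem therefore contains that of \cite{RWN}, which assumes convexity jointly in $(r,p,A)$. It also covers quasilinear subequations, such as the minimal surface subequation, that are not jointly convex. In the other direction, $F^\flat=F$ when $F$ depends only on the Hessian, so \emph{for these subequations the minimum principle is equivalent to convexity}.

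Our method allows variable coefficients as well. Theorem \ref{thm:variable} gives the minimum principle for $F=\{S\ge0\}$ when the operator $S$ is quasiconcave in $A$ and satisfies a structure condition of Crandall--Ishii--Lions type. This includes $S=\tr(\sigma(x)^tA\sigma(x))$ for Lipschitz $\sigma$. For each exponent less than $1$ we give a H\"older continuous $\sigma$ for which the principle fails.

\begin{center}*\end{center}

The reason some convexity is needed is the identity
\begin{equation}\label{eq:mean}
\inf_{y\in\R}\max\{u_0(x)+y,\;u_1(x)-y\}=\tfrac12\big(u_0(x)+u_1(x)\big),
\end{equation}
which exhibits an average as a marginal function.

Sufficiency is harder, because under our hypotheses mollification does not preserve subharmonicity. We reduce to $m=1$ and suppose that $\phi$ touches $g$ from above at $x_0$. For $c>0$ the set $\{y:f(x,y)<\phi(x)+c\}$ is an interval. If these intervals have a common point $y_0$ as $x$ ranges over a neighbourhood of $x_0$, then $\phi$ touches $f(\cdot,y_0)$ from above and we are done. If not, we apply the theorem on sums to suitably regularised left and right endpoints. This yields two jets in the core, an average of whose Hessians is at most $\Hess\phi$. The delicate point is that the gradients of the two jets must agree exactly, as the Hessian fibres are not assumed to vary continuously with $p$. We achieve this by matching the scale of the regularisation to that of the doubling of variables.\\

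\noindent{\bf Comparison with other work: }The language of subequations is that of Harvey--Lawson \cite{HL1,HL2}. Darvas--Rubinstein \cite{DR} proved the first minimum principle in this language, for Lagrangian graphs. They also remarked, before $F\#\calP$ had been introduced, that a naive extension to all subequations is false. The product $F\#\calP$ and the formulation used here come from \cite{RWN}, whose Main Theorem is the most general earlier result we know of.

Ross and Witt Nystr\"om have two further results for subequations depending only on the Hessian. One is a Pr\'ekopa theorem for convex $F$ \cite{RWNprekopa}. The other is a minimum principle for non-convex $F$ and locally semiconcave $f$ \cite{RWNargmin}, and Section \ref{ex:hessian} shows that its semiconcavity hypothesis cannot be dropped. Minimum principles for particular equations have been obtained by Pidaparthy--Rubinstein \cite{PR} for the degenerate special Lagrangian equation (by means of \cite{RWN}), by \AA hag--Czy\.z--Lu--Rashkovskii \cite{ACLR} for complex Hessian equations, and by Tan--Wang--Zhou--Zhu \cite[Appendix A]{TWZZ} in an almost complex setting.

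Our main tool is the Crandall--Ishii theorem on sums, together with the usual penalisation arguments from \cite[Section 3]{CIL}. The reductions in Section \ref{sec:reductions} are adapted from \cite[Section 6]{RWN}, and the reflection used in Proposition \ref{prop:transfer} is a variant of a device in \cite[Section 8.1]{RWN}. The use of logarithmic coordinates on Reinhardt domains is classical.\\

\noindent{\bf Possible Extensions and Future Directions: }For variable coefficients we give a sufficient condition and not a characterisation. The example in Section \ref{ex:holder} shows that a characterisation cannot be phrased in terms of the individual Hessian fibres alone. Also, our counterexamples to the principle for non-convex $F$ have a corner in $y$ at the minimum. We do not know whether there are counterexamples that are differentiable in $y$.\\

\noindent{\bf Organization: }Sections \ref{sec:sub} and \ref{sec:core} fix notation and give the basic properties of the core, and Section \ref{sec:examples} contains examples. After the reductions of Section \ref{sec:reductions}, the central argument appears in Section \ref{sec:jets}. The real case is completed in Section \ref{sec:real}, and the complex and quaternionic cases are deduced from it in Section \ref{sec:complex}. Appendix \ref{appendix} states the results we quote and proves a restriction lemma.

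\section{Subequations and Products}\label{sec:sub}

Throughout, $X$ is non-empty and $F\subset J^2(X)$ is a primitive subequation. Its invariance under the addition of semipositive matrices is called \emph{Positivity}.

Let $f$ be upper-semicontinuous with values in $\R\cup\{-\infty\}$. A \emph{test function} for $f$ at $x$ is a $\mathcal C^2$ function $\phi$ with $\phi\ge f$ near $x$ and $\phi(x)=f(x)$. Thus $f$ is $F$-subharmonic when
$$J^2_x\phi:=(x,\phi(x),\nabla\phi(x),\Hess_x\phi)\in F$$
for all such $x$ and $\phi$. Since $F$ is closed, it is enough to use quadratic polynomials $\phi$. By Positivity, a $\mathcal C^2$ function is $F$-subharmonic exactly when its own jets lie in $F$. We write $\calP$ for the subequation $\{A\ge0\}$ in any dimension.

\begin{definition}[Products \cite{RWN}]
Write a jet on $X\times\R^m$ in block form as
$$\mathbf a=\left((x,y),\ r,\ \begin{pmatrix}p_1\\p_2\end{pmatrix},\ \begin{pmatrix}B&C\\C^t&D\end{pmatrix}\right),$$
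and for linear $\Gamma:\R^n\to\R^m$ put
$$i_\Gamma^*\mathbf a=(x,\ r,\ p_1+\Gamma^tp_2,\ B+C\Gamma+\Gamma^tC^t+\Gamma^tD\Gamma).$$
Then $\mathbf a\in F\#\calP$ means that $D\ge0$ and $i^*_\Gamma\mathbf a\in F$ for every $\Gamma$.
\end{definition}

If $\mathbf a$ is the jet of $T$ at $(x,y)$, then $i_\Gamma^*\mathbf a$ is the jet of $x'\mapsto T(x',y+\Gamma(x'-x))$ at $x$. The set $F\#\calP$ is a primitive subequation, and it has the Negativity Property if $F$ does. The next lemma shows that it gives the class of functions described in the introduction.

\begin{lemma}[Slices]\label{lem:slices}
An upper-semicontinuous function $f$ on an open set $\Omega\subset X\times\R^m$ is $F\#\calP$-subharmonic if and only if
\begin{enumerate}
\item $x\mapsto f(x,\gamma(x))$ is $F$-subharmonic for every affine $\gamma:\R^n\to\R^m$, and
\item $y\mapsto f(x,y)$ is $\calP$-subharmonic for every $x$.
\end{enumerate}
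\end{lemma}

This is proved in \cite{RWN} for constant coefficients. A proof for general $F$ is given in Appendix \ref{appendix}.

A function $u$ on $\Omega$ is \emph{exhaustive} if each set $\{u<c\}$ is relatively compact in $\Omega$. By Lemma \ref{lem:slices} and Proposition \ref{prop:basic}(4,5), a connected fibre of an $F\#\calP$-pseudoconvex domain is convex. By a \emph{domain} we mean a non-empty open set. All our counterexamples are on connected sets, so the theorems are unchanged if domains are required to be connected.

\section{The Core of a Subequation}\label{sec:core}

For $K\ge0$ set
$$F^{[K]}=\{(x,r,p,A):(x,r,p+q,A+Kqq^t)\in F\text{ for all }q\in\R^n\}.$$
These are primitive subequations contained in $F$. They increase with $K$, their union is $F^\flat$, and they inherit the Negativity Property from $F$. The core itself need not be closed.

\begin{lemma}[Basic properties of the core]\label{lem:core}\
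\begin{enumerate}
\item If $(x,r,p,A)\in F^{[K]}$ then $(x,r,p+q,A+2Kqq^t)\in F^{[2K]}$ for all $q$. In particular, whether $F^\flat_{x,r,p}$ is empty does not depend on $p$.
\item The Hessian fibres of $F^\flat$ are all convex if and only if, for all $(x,r,p)$, the segment joining any two points of $F^\flat_{x,r,p}$ lies in $F_{x,r,p}$. This is the case if the Hessian fibres of $F$ are convex.
\item If $\mathbf a\in F\#\calP$ has $p_2\ne0$, then $F^\flat_{x,r,p_1}$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Positivity and the inequality
\begin{equation}\label{eq:square}
(q+q')(q+q')^t\le2qq^t+2q'q'^t.
\end{equation}

In (2) only the ``if'' direction needs proof. Let $A$ lie on the segment joining $A_0,A_1\in F^{[K]}_{x,r,p}$. By (1), both $A_i+2Kqq^t$ lie in $F^\flat_{x,r,p+q}$. So $A+2Kqq^t\in F_{x,r,p+q}$ for all $q$, which says that $A\in F^{[2K]}_{x,r,p}$.

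For (3), choose $e\in\R^m$ with $e\cdot p_2=1$ and put $b=Ce$. Taking $\Gamma=eq^t$ gives
$$(x,\ r,\ p_1+q,\ B+bq^t+qb^t+(e^tDe)qq^t)\in F.$$
Since $bq^t+qb^t\le bb^t+qq^t$, it follows that $(x,r,p_1,B+bb^t)\in F^{[1+e^tDe]}$.
\end{proof}

\section{Examples}\label{sec:examples}

We will use without comment that if $F\supset\calP$ then convex functions are $F\#\calP$-subharmonic, so that convex domains are $F\#\calP$-pseudoconvex.

\subsection{Subequations depending only on the Hessian}\label{ex:hessian}
Here $F^\flat=F$, so the Main Theorem says that the minimum principle holds exactly when $F$ is convex. For an explicit failure let $X\subset\R^2$ be the unit disc and $F=\{\lambda_{\max}(A)\ge0\}$. The function
$$f(x,y)=\max\{y-x_1^2,\ -y-x_2^2\}$$
is $F\#\calP$-subharmonic, semiconvex and bounded below on $X\times\R$. By \eqref{eq:mean} its marginal function is $-|x|^2/2$, which is not $F$-subharmonic.

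\subsection{Quasilinear subequations}
Let $a(p)$ be a semipositive matrix depending continuously on $p$, and let $b(r,p)$ be continuous and non-decreasing in $r$. Then
$$F=\{\tr(a(p)A)\ge b(r,p)\}$$
has convex Hessian fibres, and so satisfies the minimum principle.

The minimal surface subequation is the case $a(p)=(1+|p|^2)\Id-pp^t$ and $b=0$. For $n\ge2$ it is not convex, since a closed convex set containing every $(r,p,0)$ is invariant under translation in $p$. Its core is large. Indeed $a\ge\Id$ gives
$$\tr\big(a(p+q)(A+Kqq^t)\big)\ge\tr(a(p)A)-C(|q|+|q|^2)+K|q|^2$$
with $C=C(p,A)$, so $F^\flat$ contains every jet with $\tr(a(p)A)>0$.

\subsection{Non-convex Hessian fibres}
For $n\ge2$ let
$$F=\calP\cup\{|p|\le1\text{ and }\lambda_{\max}(A)\ge0\}.$$
Given $A\in F^\flat_{r,p}$ and $\xi\in\R^n$, choosing $q\perp\xi$ with $|p+q|>1$ shows that $\xi^tA\xi\ge0$. Hence $F^\flat=\calP$. So $F$ satisfies the minimum principle non-vacuously, although $F_{r,p}$ is not convex for $|p|\le1$. Thus $F^\flat$ cannot be replaced by $F$ in the Main Theorem.

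\subsection{H\"older coefficients}\label{ex:holder}
Fix an integer $k\ge2$. In the unit bidisc $X\subset\mathbb C^2\simeq\R^4$ consider the curves $M_0=\{z_2=0\}$ and $M_1=\{z_2=z_1^k\}$, which meet only at the origin. Set $b=0$ on $M_0$ and $b=kz_1^{k-1}$ on $M_1$. The distance from $(z_1,z_1^k)$ to $M_0$ is $|z_1|^k$, so $b$ is H\"older continuous with exponent $1-1/k$. Extend it to $X$ with the same exponent. Let $\sigma(z)$ be the real $4\times2$ matrix whose columns are the vectors $(1,b(z))$ and $i(1,b(z))$, and put
$$F=\{\tr(\sigma(z)^tA\sigma(z))\ge0\}.$$
This has the Negativity Property, and its fibres are half-spaces.

Let $u_j$ equal $1$ on $M_j$ and $0$ elsewhere. We claim $u_j$ is $F$-subharmonic. A test function at a point outside $M_j$ has a local minimum there. A test function $\phi$ at a point of $M_j$ has a local minimum along $M_j$, and $\tr(\sigma^t(\Hess\phi)\sigma)$ is the Laplacian of $\phi|_{M_j}$ in the coordinate $z_1$. This proves the claim.

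It follows that $\max\{u_0+y,u_1-y\}$ is $F\#\calP$-subharmonic on $X\times\R$. Its marginal function $(u_0+u_1)/2$ has $1-|z|^2$ as a test function at the origin, so it is not $F$-subharmonic.

\subsection{The Negativity Property}
On $X=\R$ let $F=\{r\ge1\}\cup\calP$. Then $F^\flat=F$, and all Hessian fibres are convex. The domain $\Omega=\{y>-x^2\}$ is $F\#\calP$-pseudoconvex, because the exhaustion $1+x^2+y^2+(y+x^2)^{-1}$ is convex in $y$ and at least $1$. The function $f=y$ is $F\#\calP$-subharmonic on $\Omega$, but its marginal function $-x^2$ is not $F$-subharmonic. So the Negativity Property cannot be deleted from the Main Theorem.

\section{Reductions}\label{sec:reductions}

\begin{lemma}[Marginals of exhaustive functions]\label{lem:marginal}
Let $f:\Omega\to\R$ be upper-semicontinuous, bounded below and exhaustive. Then its marginal function $g$ has the same three properties on $\pi(\Omega)$. If in addition $f$ is continuous, then so is $g$.
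\end{lemma}

\begin{proof}
The set $\{g<c\}=\pi(\{f<c\})$ is open and relatively compact in $\pi(\Omega)$. If $f$ is continuous then $\{g\le c\}=\pi(\{f\le c\})$ is compact.
\end{proof}

\begin{definition}[Admissible pairs]
A pair $(\Omega,f)$ is \emph{admissible} if $\Omega\subset X\times\R^m$ is open with convex fibres, and $f:\Omega\to\R$ is $F\#\calP$-subharmonic, bounded below and exhaustive.
\end{definition}

\begin{proposition}[Reduction to admissible pairs with $m=1$]\label{prop:reduction}
Let $F$ have the Negativity Property. If the marginal function of every admissible pair with $m=1$ is $F$-subharmonic, then $F$ satisfies the minimum principle.
\end{proposition}

\begin{proof}
We first extend the hypothesis to all $m$. Let $(\Omega,f)$ be admissible with $m\ge2$, and write $y=(y',t)\in\R^{m-1}\times\R$. Put $f_1(x,y')=\inf_tf(x,y',t)$ on the image $\Omega_1$ of $\Omega$ in $X\times\R^{m-1}$. The fibres of $\Omega_1$ are convex and $f_1$ is convex in $y'$. By Lemma \ref{lem:marginal}, $f_1$ is upper-semicontinuous, bounded below and exhaustive.

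Let $\gamma:\R^n\to\R^{m-1}$ be affine. By Lemma \ref{lem:slices}, the function $f(x,\gamma(x),t)$ and the set $\{(x,t):(x,\gamma(x),t)\in\Omega\}$ form an admissible pair with one-dimensional fibres. So its marginal function $f_1(x,\gamma(x))$ is $F$-subharmonic. By Lemma \ref{lem:slices} again, $(\Omega_1,f_1)$ is admissible. It has the same marginal function as $(\Omega,f)$, so by induction on $m$ this function is $F$-subharmonic.

Now let $\Omega$ have connected fibres and a continuous $F\#\calP$-subharmonic exhaustion $u$. The pair $(\Omega,u)$ is admissible, so the marginal function of $u$ shows that $\pi(\Omega)$ is $F$-pseudoconvex. If $f$ is any $F\#\calP$-subharmonic function on $\Omega$, then by the Negativity Property the pairs $(\Omega,\max\{f,u-j\})$ are admissible for $j\in\mathbb N$. Their marginal functions decrease to that of $f$, which is therefore $F$-subharmonic.
\end{proof}

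\section{Jets of Marginal Functions}\label{sec:jets}

This section proves the following description of how a marginal function can fail to be $F$-subharmonic. It assumes neither convexity nor constant coefficients.

\begin{proposition}\label{prop:key}
Let $F$ be a primitive subequation with the Negativity Property. Let $(\Omega,f)$ be an admissible pair with $m=1$ whose marginal function $g$ is not $F$-subharmonic. Then there are a jet
$$(x_0,r,p_0,B)\in J^2(X)\setminus F,$$
a constant $\Lambda$, and sequences $x_k^\pm\to x_0$, $p_k\to p_0$, $\alpha_k\to\infty$, $\lambda^\pm_k\in(0,\Lambda]$ and $Y_k^\pm\in\Sym_n^2$, such that
\begin{enumerate}
\item $(x_k^\pm,\ r,\ p_k,\ B+\lambda_k^\pm Y_k^\pm)\in F^\flat$,
\item $\|Y^\pm_k\|\le3\alpha_k$ and $\xi^tY_k^+\xi+\zeta^tY_k^-\zeta\le3\alpha_k|\xi-\zeta|^2$ for all $\xi,\zeta\in\R^n$,
\item $\alpha_k|x_k^+-x_k^-|^2\to0$.
\end{enumerate}
\end{proposition}

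We keep these hypotheses for the whole section. There is a quadratic test function $\phi$ for $g$ at some point $x_0$ with
\begin{equation}\label{eq:bad}
J^2_{x_0}\phi\notin F.
\end{equation}
As $F$ is closed, we may add a small multiple of $|x-x_0|^2$ to $\phi$. So we may assume that $g<\phi$ on $\overline U\setminus\{x_0\}$, where $U\Subset\pi(\Omega)$ is an open ball centred at $x_0$. Put
$$A=\Hess\phi,\qquad h(x,y)=f(x,y)-\phi(x).$$

\subsection{Endpoints of sublevel sets}
For $x\in\overline U$ the function $h(x,\cdot)$ is convex and exhaustive on the interval $\Omega_x$, and its minimum is at most $0$. So for $c>0$ we can define real numbers $s_\pm(x,c)$ by
$$\{y\in\Omega_x:h(x,y)<c\}=\big(s_+(x,c),\,-s_-(x,c)\big).$$
Both endpoints lie in $\Omega_x$, and $h(x,\cdot)=c$ at each of them. The reflection $y\mapsto-y$ preserves our hypotheses and exchanges $s_+$ with $s_-$.

\begin{lemma}\label{lem:endpoints}
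The functions $s_\pm$ are upper-semicontinuous on $\overline U\times(0,\infty)$, and are convex and non-increasing in $c$. There are constants $R,\Lambda\ge1$ such that for $x\in\overline U$ and $0<c\le c'\le2$,
\begin{equation}\label{eq:sbounds}
|s_\pm(x,c)|\le R,\qquad s_\pm(x,c)-s_\pm(x,c')\ge\frac{c'-c}{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We have $s_\pm(x,c)=\inf\{\pm y:h(x,y)<c\}$. For fixed $y$ the condition $h(x,y)<c$ is open in $(x,c)$, and for fixed $x$ it is convex in $(y,c)$. This gives the first sentence.

The set $Z=\{(x,y)\in\Omega:x\in\overline U,\ h(x,y)\le2\}$ is relatively compact in $\Omega$, which gives $R$. Since $f$ is upper-semicontinuous and bounded below, it is bounded on a neighbourhood of $\overline Z$. By convexity, the one-sided $y$-derivatives of $h$ are then bounded in absolute value on $Z$ by some $\Lambda\ge1$. This gives the second inequality.
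\end{proof}

\subsection{Regularised endpoints}
For $0<\mu\le\mu_0:=1/(2\Lambda)$ and $x\in\overline U$ define
\begin{equation}\label{eq:v}
v_\pm^\mu(x)=\sup_{c>0}\Big\{s_\pm(x,c)-\frac\mu c\Big\}.
\end{equation}
Set $R_1=2R+1$. By \eqref{eq:sbounds}, the expression in braces is strictly smaller than its value at $c=1$ when $c\ge2$, and also when $c<\mu/R_1$. Hence $v^\mu_\pm$ is finite and upper-semicontinuous, and the supremum is attained at some $c\in[\mu/R_1,2)$.

The purpose of \eqref{eq:v} is that test functions for $v^\mu_\pm$ produce test functions for $f$. Limiting upper jets are defined in Appendix \ref{appendix}.

\begin{lemma}[From endpoints to the core]\label{lem:tocore}
Let $(\xi,Y)$ be a limiting upper jet of $v^\mu_\pm$ at $\hat x\in U$. Then there is a $\lambda\in(0,\Lambda]$ such that
\begin{gather}
(\hat x,\ \phi(\hat x),\ \nabla\phi(\hat x),\ A+\lambda Y)\in F^{[2R_1/\mu]},\label{eq:incore}\\
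s_\pm(\hat x,c)\ge v_\pm^\mu(\hat x)-\frac c\lambda\quad\text{for all }c>0.\label{eq:tangent}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we need only treat $s=s_+$ and $v=v^\mu_+$. Suppose first that $\xi$ and $Y$ are the gradient and Hessian of a test function $\psi$ for $v$ at $\hat x$. Let $\hat c\in[\mu/R_1,2)$ attain the supremum defining $v(\hat x)$, and put
$$\lambda=\hat c^2/\mu.$$
The convex function $s(\hat x,\cdot)$ lies below $c\mapsto v(\hat x)+\mu/c$, with equality at $\hat c$. So it is differentiable at $\hat c$ with derivative $-1/\lambda$. By \eqref{eq:sbounds} and the lower bound on $\hat c$,
\begin{equation}\label{eq:lambdarange}
\mu/R_1^2\le\lambda\le\Lambda.
\end{equation}
Convexity also gives $s(\hat x,c)\ge s(\hat x,\hat c)-(c-\hat c)/\lambda\ge v(\hat x)-c/\lambda$, which is \eqref{eq:tangent}.

Let $\hat y=s(\hat x,\hat c)=\psi(\hat x)+\mu/\hat c$. We claim that
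$$T(x,y)=\phi(x)+\frac{\mu}{y-\psi(x)}$$
is a test function for $f$ at $(\hat x,\hat y)$. The two functions agree there because $h(\hat x,\hat y)=\hat c$. Choose $y_1>\hat y$ with $h(\hat x,y_1)<\hat c$. For $(x,y)$ near $(\hat x,\hat y)$ the number $c=\mu/(y-\psi(x))$ is close to $\hat c$. So $h(x,y_1)<c$ by upper-semicontinuity, while
$$s(x,c)\le v(x)+\frac\mu c\le\psi(x)+\frac\mu c=y<y_1.$$
Thus $y$ lies in the closure of the interval $\{h(x,\cdot)<c\}$. This gives $h(x,y)\le c$, proving the claim.

At $t=\mu/\hat c$ the first two derivatives of $t\mapsto\mu/t$ are $-\lambda$ and $2\lambda^2/\hat c$. So for linear $\Gamma:\R^n\to\R$, with $q=-\lambda(\Gamma^t-\xi)$, we have
$$i_\Gamma^*J^2_{(\hat x,\hat y)}T=\Big(\hat x,\ \phi(\hat x)+\hat c,\ \nabla\phi(\hat x)+q,\ A+\lambda Y+\frac2{\hat c}\,qq^t\Big).$$
This jet lies in $F$, and $q$ ranges over $\R^n$ as $\Gamma$ varies. Since $2/\hat c\le2R_1/\mu$, Positivity and Negativity give \eqref{eq:incore}.

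A limiting upper jet is a limit of jets of test functions at points $x_j\to\hat x$ with $v(x_j)\to v(\hat x)$. By \eqref{eq:lambdarange}, a subsequence of the corresponding $\lambda_j$ converges to some $\lambda\in(0,\Lambda]$. Then \eqref{eq:incore} passes to the limit because $F^{[2R_1/\mu]}$ is closed, and \eqref{eq:tangent} does so because $s$ is upper-semicontinuous.
\end{proof}

\subsection{Doubling the variables}
For $0<\mu\le\mu_0$ and $\alpha>0$ let
\begin{equation}\label{eq:M}
M(\mu,\alpha)=\max_{x^\pm\in\overline U}\Big\{v_+^\mu(x^+)+v_-^\mu(x^-)-\frac\alpha2|x^+-x^-|^2\Big\},
\end{equation}
and set
$$M(\alpha)=\sup_\mu M(\mu,\alpha)=\sup_{x^\pm\in\overline U,\ c^\pm>0}\Big\{s_+(x^+,c^+)+s_-(x^-,c^-)-\frac\alpha2|x^+-x^-|^2\Big\}.$$
The function $M(\alpha)$ is non-increasing and at most $2R$.

\begin{lemma}\label{lem:nonneg}
$M_\infty:=\lim_{\alpha\to\infty}M(\alpha)\ge0$.
\end{lemma}

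\begin{proof}
Suppose $M(\alpha)<0$ for some $\alpha$. Then on a sufficiently small ball $V\subset U$ about $x_0$,
$$s_+(x^+,c^+)\le-s_-(x^-,c^-)\quad\text{for all }x^\pm\in V\text{ and }c^\pm>0.$$
Let $y_0$ be the supremum of the left-hand side. For all $x\in V$ and $c>0$ we have $y_0\in[s_+(x,c),-s_-(x,c)]$, so $(x,y_0)\in\Omega$ and $h(x,y_0)\le c$. Hence $f(\cdot,y_0)\le\phi$ on $V$. As $f(x_0,y_0)\ge g(x_0)=\phi(x_0)$, this makes $\phi$ a test function for $f(\cdot,y_0)$ at $x_0$. By Lemma \ref{lem:slices} this contradicts \eqref{eq:bad}.
\end{proof}

Call a sequence $(\mu_k,\alpha_k)$ \emph{optimal} if $\alpha_k\to\infty$ and $M(\mu_k,\alpha_k)\to M_\infty$. Optimal sequences exist by the definition of $M_\infty$.

\begin{lemma}[Jets along an optimal sequence]\label{lem:optimal}
Let $(\mu_k,\alpha_k)$ be optimal, and let $x_k^\pm$ attain the maximum in \eqref{eq:M}. Then
$$\alpha_k|x_k^+-x_k^-|^2\to0\quad\text{and}\quad x_k^\pm\to x_0.$$
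For large $k$ there are $Y_k^\pm$ satisfying (2) of Proposition \ref{prop:key}, and $\lambda_k^\pm\in(0,\Lambda]$, such that \eqref{eq:incore} and \eqref{eq:tangent} hold with $(\mu,\hat x,Y,\lambda)=(\mu_k,x_k^\pm,Y_k^\pm,\lambda_k^\pm)$. Moreover there is a constant $C$ with
\begin{equation}\label{eq:slope}
1/\lambda_k^\pm\le C\alpha_k.
\end{equation}
\end{lemma}

\begin{proof}
Using $x_k^\pm$ as competitors for $M(\mu_k,\alpha_k/2)\le M(\alpha_k/2)$ gives
$$\frac{\alpha_k}4|x_k^+-x_k^-|^2\le M(\alpha_k/2)-M(\mu_k,\alpha_k)\to0.$$
Suppose that along a subsequence both $x_k^\pm$ converge to some $x_*\ne x_0$. Since $g(x_*)<\phi(x_*)$, there are $y_1<y_2$ at which $h(x_*,\cdot)$ is negative. The same is then true of $h(x,\cdot)$ for $x\in\overline U$ near $x_*$. For such $x$ we get $v_+^\mu(x)\le y_1$ and $v_-^\mu(x)\le-y_2$ for every $\mu$. Thus $M_\infty\le y_1-y_2<0$, contrary to Lemma \ref{lem:nonneg}. So $x_k^\pm\to x_0$.

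In particular $x_k^\pm\in U$ for large $k$. Theorem \ref{thm:sums} now provides $Y_k^\pm$, and Lemma \ref{lem:tocore} provides $\lambda_k^\pm$.

If \eqref{eq:slope} fails then, for one choice of sign, $\lambda_k^\pm\alpha_k\to0$ along a subsequence. Then $\lambda_k^\pm Y_k^\pm\to0$, so the jets in \eqref{eq:incore} converge to $J^2_{x_0}\phi$. They lie in the closed set $F$, which contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Matching the gradients}
The gradients of the two jets from Lemma \ref{lem:optimal} differ by $O(|x_k^+-x_k^-|)$. By Lemma \ref{lem:core}(1) we can make them equal at the cost of a Hessian error of order $|x_k^+-x_k^-|^2/\mu_k$. For an arbitrary optimal sequence this need not be small, since $\mu_k$ may tend to zero very quickly. The estimate \eqref{eq:slope} lets us pass to a better sequence.

\begin{lemma}[Matching of scales]\label{lem:scales}
There is an optimal sequence with $\mu_k\alpha_k=1$.
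\end{lemma}

\begin{proof}
Start with any optimal sequence $(\mu_k,\alpha_k)$ and apply Lemma \ref{lem:optimal}. Choose $N_k\to\infty$ so slowly that $N_k^2\alpha_k|x_k^+-x_k^-|^2\to0$, and put
$$\alpha_k'=N_k^2\alpha_k,\qquad\mu_k'=\frac1{\alpha_k'},\qquad c_k=\frac1{N_k\alpha_k}.$$
For large $k$ we have $\mu'_k\le\mu_0$, and \eqref{eq:tangent} and \eqref{eq:slope} give
$$v_\pm^{\mu_k'}(x_k^\pm)\ge s_\pm(x_k^\pm,c_k)-\frac{\mu_k'}{c_k}\ge v_\pm^{\mu_k}(x_k^\pm)-\frac{C+1}{N_k}.$$
Therefore
$$M(\alpha_k')\ge M(\mu_k',\alpha_k')\ge M(\mu_k,\alpha_k)-\frac{2(C+1)}{N_k}-\frac{\alpha_k'}2|x_k^+-x_k^-|^2.$$
Both outer terms tend to $M_\infty$, so $(\mu_k',\alpha_k')$ is optimal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply Lemma \ref{lem:optimal} afresh to an optimal sequence with $\mu_k\alpha_k=1$. This gives (2) and (3), together with
$$(x_k^\pm,\ \phi(x_k^\pm),\ \nabla\phi(x_k^\pm),\ A+\lambda_k^\pm Y_k^\pm)\in F^{[2R_1\alpha_k]}.$$
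Put $p_k=\nabla\phi(x_k^-)$ and $q_k=p_k-\nabla\phi(x_k^+)=A(x_k^--x_k^+)$. By Lemma \ref{lem:core}(1),
$$(x_k^+,\ \phi(x_k^+),\ p_k,\ A+\lambda_k^+Y_k^++4R_1\alpha_kq_kq_k^t)\in F^\flat,$$
and $\alpha_k|q_k|^2\to0$ by (3).

Set $r=\phi(x_0)-\epsilon$, $p_0=\nabla\phi(x_0)$ and $B=A+\epsilon\Id$, where $\epsilon>0$ is so small that $(x_0,r,p_0,B)\notin F$. Positivity and Negativity then give (1) for all large $k$.
\end{proof}

\section{The Minimum Principle in the Real Case}\label{sec:real}

\subsection{Sufficiency}

\begin{proposition}\label{prop:sufficient}
Let $F$ be a constant-coefficient primitive subequation with the Negativity Property. If every $F^\flat_{r,p}$ is convex then $F$ satisfies the minimum principle.
\end{proposition}

\begin{proof}
If not, Propositions \ref{prop:reduction} and \ref{prop:key} give $(r,p_0,B)\notin F$ and matrices
$$B+\lambda_k^\pm Y_k^\pm\in F^\flat_{r,p_k}.$$
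Taking $\xi=\zeta$ in Proposition \ref{prop:key}(2) shows that $Y_k^++Y_k^-\le0$. The convex combination of the two matrices with weights proportional to $1/\lambda_k^\pm$ is
$$B+\frac{\lambda_k^+\lambda_k^-}{\lambda_k^++\lambda_k^-}\,(Y_k^++Y_k^-)\le B.$$
So $(r,p_k,B)\in F$ by convexity and Positivity. Letting $k\to\infty$ gives a contradiction.
\end{proof}

\begin{theorem}[Minimum Principle for Variable Coefficients]\label{thm:variable}
Let $S:J^2(X)\to\R$ be upper-semicontinuous and suppose that
\begin{enumerate}[(a)]
\item $S$ is non-increasing in $r$ and non-decreasing in $A$.
\item $S$ is quasiconcave in $A$, that is, every set $\{A:S(x,r,p,A)\ge c\}$ is convex.
\item For each compact $Z\subset X\times\R\times\R^n$ there is a modulus of continuity $\omega$ such that
$$S(x,r,p,A)-S(x',r,p,A')\le\omega\big(\beta|x-x'|^2+|x-x'|\big)$$
whenever $(x,r,p),(x',r,p)\in Z$ and $\beta>0$, with $\|A\|,\|A'\|\le\beta$ and
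\begin{equation}\label{eq:CIL}
\xi^tA\xi-\zeta^tA'\zeta\le\beta|\xi-\zeta|^2\quad\text{for all }\xi,\zeta\in\R^n.
\end{equation}
\end{enumerate}
Then $F=\{S\ge0\}$ satisfies the minimum principle.
\end{theorem}

\begin{proof}
By semicontinuity and (a), $F$ is a primitive subequation with the Negativity Property. Suppose the principle fails, and take the data provided by Propositions \ref{prop:reduction} and \ref{prop:key}. Fix $\epsilon>0$ so small that $B'=B+\epsilon\Id$ has
\begin{equation}\label{eq:Sneg}
S(x_0,r,p_0,B')<0.
\end{equation}
Put $A_k=B+\lambda_k^+Y_k^+$ and $A_k'=B'-\lambda_k^+Y_k^-$. Since
$$\xi^tB\xi-\zeta^tB'\zeta\le(\|B\|+\|B\|^2/\epsilon)\,|\xi-\zeta|^2,$$
the pair $(A_k,A'_k)$ meets the requirements of (c) with $\beta=4\Lambda\alpha_k$ once $k$ is large. We know that $S(x_k^+,r,p_k,A_k)\ge0$ and $\alpha_k|x_k^+-x_k^-|^2\to0$. So there are $\delta_k\ge0$ tending to zero with
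$$S(x_k^-,r,p_k,B'-\lambda_k^+Y_k^-)\ge-\delta_k.$$
We also have $S(x_k^-,r,p_k,B'+\lambda_k^-Y_k^-)\ge0$. As $B'$ lies on the segment between these two matrices, (b) gives $S(x_k^-,r,p_k,B')\ge-\delta_k$. By upper-semicontinuity this contradicts \eqref{eq:Sneg}.
\end{proof}

\begin{remark}
Condition (c) is a version of \cite[(3.14)]{CIL} in which the gradient is kept bounded. The theorem applies for instance to
$$S=\tr\big(\sigma(x,p)^tA\,\sigma(x,p)\big)-b(x,r,p),$$
where $\sigma$ and $b$ are continuous, $b$ is non-decreasing in $r$, and $\sigma$ is Lipschitz in $x$ uniformly on compact sets of $(x,p)$. To check (c), apply \eqref{eq:CIL} to corresponding columns of $\sigma(x,p)$ and $\sigma(x',p)$ and add. By Section \ref{ex:holder}, ``Lipschitz'' cannot be weakened to H\"older continuity with any exponent less than $1$.
\end{remark}

\subsection{Existence of pseudoconvex domains}
For the rest of this section $F$ is a constant-coefficient primitive subequation with the Negativity Property. After a translation we may assume $0\in X$.

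\begin{proposition}\label{prop:domains}
The following are equivalent.
\begin{enumerate}
\item For some $m\ge1$ there is an $F\#\calP$-pseudoconvex domain in $X\times\R^m$ with connected fibres.
\item Every $F^\flat_{r,p}$ is non-empty.
\item Every sufficiently small ball about the origin in $X\times\R$ has a smooth $F\#\calP$-subharmonic exhaustion.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1).

Assume (1), let $u$ be a continuous $F\#\calP$-subharmonic exhaustion of such a domain $\Omega$, and fix $r\in\R$. Since $u$ is unbounded above on each non-empty fibre, there are $(x,y),(x,y')\in\Omega$ with
$$u(x,y)>\max\{r,u(x,y')\}.$$
The points at which a continuous function has a test function are dense, as one sees by subtracting a steep paraboloid and maximising. So after moving $(x,y)$ slightly we may assume that $u$ has a test function there. Its jet has $p_2\ne0$, for otherwise $y$ would minimise the convex function $u(x,\cdot)$ on the convex set $\Omega_x$. By Lemma \ref{lem:core}(1,3) and Negativity, $F^\flat_{r,p}$ is non-empty for all $p$. This proves (2).

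Assume (2). Applying it with $p=0$ and $r=1,2,\dots$, and using Positivity and Negativity, we find a smooth non-decreasing $\kappa:[0,\infty)\to[1,\infty)$ with
$$\big(r,\ q,\ \kappa(r)(\Id+qq^t)\big)\in F\quad\text{for all }r\ge0\text{ and }q\in\R^n.$$
Put $E(r)=\kappa(r)\exp\int_0^r\kappa$. Then $E\ge\kappa$, $E'/E\ge\kappa$ and $E(r)\ge e^r$. So for each small $\tau>0$ there is an $a>0$ with $\int_a^\infty dr/E(r)=\tau$. The solution of
$$\chi'=E(\chi),\qquad\chi(0)=a$$
is then convex and increases to $\infty$ on $[0,\tau)$. Hence $u=\chi\big((|x|^2+y^2)/2\big)$ is a smooth convex exhaustion of the ball of radius $\sqrt{2\tau}$. If its restriction to a graph of slope $\Gamma$ has gradient $q$ at some point, then the Hessian of the restriction there is
$$E(u)(\Id+\Gamma^t\Gamma)+\frac{E'(u)}{E(u)}\,qq^t\ \ge\ \kappa(u)(\Id+qq^t).$$
So $u$ is $F\#\calP$-subharmonic, which proves (3).
\end{proof}

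\subsection{Necessity}

\begin{proposition}\label{prop:necessary}
Suppose that the sets $F^\flat_{r,p}$ are all non-empty but are not all convex. Then there are a ball $\Omega\subset X\times(-\infty,0)$ and smooth $F\#\calP$-subharmonic functions $u,u_0,u_1$ on $\Omega$, with $u$ exhaustive, such that the marginal function of $\max\{u_0,u_1\}$ is not $F$-subharmonic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:core}(2) there are $r,p,K$, matrices $A_0,A_1\in F^{[K]}_{r,p}$ and $\theta\in(0,1)$ such that $A_\theta=(1-\theta)A_0+\theta A_1\notin F_{r,p}$. Fix $\epsilon>0$ with
\begin{equation}\label{eq:notinF}
(r-\epsilon,\ p,\ A_\theta+\epsilon\Id)\notin F.
\end{equation}
For $i\in\{0,\theta,1\}$ let $Q_i(x)=r-\epsilon+p\cdot x+\frac12x^t(A_i+\epsilon\Id)x$. For $i\in\{0,1\}$ put
$$u_i(x,y)=Q_i(x)+(\theta-i)y+(K+1)y^2.$$
Along a graph of slope $\Gamma$, the function $u_i$ has Hessian $A_i+\epsilon\Id+2(K+1)\Gamma^t\Gamma$ and gradient $p+q$, where
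$$q=(A_i+\epsilon\Id)x+(\partial_yu_i)\,\Gamma^t.$$
At the origin $u_i<r$ and $|\partial_yu_i|<1$. So on a small ball $\Omega$ about the origin, which does not depend on $\Gamma$, we have $u_i\le r$ and, by \eqref{eq:square},
$$Kqq^t\le2K|(A_i+\epsilon\Id)x|^2\Id+2K(\partial_yu_i)^2\,\Gamma^t\Gamma\le\epsilon\Id+2(K+1)\Gamma^t\Gamma.$$
Since $A_i\in F^{[K]}_{r,p}$ and $u_i$ is convex in $y$, it follows that $u_i$ is $F\#\calP$-subharmonic on $\Omega$. After shrinking $\Omega$, Proposition \ref{prop:domains} provides the exhaustion $u$.

Now
$$\max\{u_0,u_1\}\ge(1-\theta)u_0+\theta u_1=Q_\theta(x)+(K+1)y^2,$$
with equality when $y=\eta(x):=\frac12x^t(A_1-A_0)x$. So near $x=0$ the marginal function $g$ satisfies
$$Q_\theta\le g\le Q_\theta+(K+1)\eta^2.$$
The right-hand side is therefore a test function for $g$ at $0$. As $\eta^2=O(|x|^4)$, its jet is the one in \eqref{eq:notinF}, so $g$ is not $F$-subharmonic. Finally, a translation in $y$ moves $\Omega$ into $X\times(-\infty,0)$.
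\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of the Main Theorem in the real case]
By Proposition \ref{prop:domains}, condition (2) holds exactly when the principle is vacuous. If (1) holds then so does the principle, by Proposition \ref{prop:sufficient}. If neither holds then the principle fails, by Proposition \ref{prop:necessary}.
\end{proof}

\section{The Minimum Principle in the Complex and Quaternionic Cases}\label{sec:complex}

\subsection{Definitions}
Let $\KK$ be $\mathbb C$ or $\mathbb H$, and let $d=\dim_\R\KK$. We regard $\KK^n\simeq\R^{dn}$ as a right $\KK$-vector space. The \emph{hermitian part} of a real quadratic form $A$ on $\KK^n$ is the form $A_\KK$ whose value at $v$ is the average of $A(v\theta)$ over the unit sphere $\{\theta\in\KK:|\theta|=1\}$.

For open $X\subset\KK^n$, a primitive subequation $F\subset J^2(X)$ is \emph{complex} (for $\KK=\mathbb C$) or \emph{quaternionic} (for $\KK=\mathbb H$) if
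$$(x,r,p,A)\in F\iff(x,r,p,A_\KK)\in F.$$
A jet $\mathbf a$ on $X\times\KK^m$ lies in $F\#_\KK\calP^\KK$ if $D_\KK\ge0$ and $i^*_\Gamma\mathbf a\in F$ for every $\KK$-linear $\Gamma:\KK^n\to\KK^m$. A set or function is \emph{invariant} if it is preserved by the $\KK$-linear maps
$$(x,w)\mapsto(x,\theta_1w_1,\dots,\theta_mw_m),\qquad|\theta_1|=\dots=|\theta_m|=1.$$

\begin{definition}[Minimum principle over $\KK$]
$F$ satisfies the \emph{minimum principle over $\KK$} if, for every invariant $F\#_\KK\calP^\KK$-pseudoconvex domain $\Omega\subset X\times\KK^m$ with connected fibres, $\pi(\Omega)$ is $F$-pseudoconvex and every invariant $F\#_\KK\calP^\KK$-subharmonic function on $\Omega$ has an $F$-subharmonic marginal function.
\end{definition}

For $\KK=\mathbb C$ this is the definition in \cite{RWN}. As $F$ is also a real primitive subequation on $X\subset\R^{dn}$, we can compare it with the real minimum principle for the same $F$.

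\subsection{Radial coordinates}
On $\KK^*=\KK\setminus\{0\}$ let $\ell$ be the radial harmonic function
$$\ell(w)=\log|w|\ \text{ if }\KK=\mathbb C,\qquad\ell(w)=-|w|^{-2}\ \text{ if }\KK=\mathbb H,$$
and define $L:(\KK^*)^m\to\R^m$ by $L(w)=(\ell(w_1),\dots,\ell(w_m))$.

\begin{lemma}\label{lem:radial}
Let $w\in(\KK^*)^m$, let $\tilde T$ be $\mathcal C^2$ near $(x,L(w))$, and put $T(x',w')=\tilde T(x',L(w'))$. Then
$$J^2_{(x,w)}T\in F\#_\KK\calP^\KK\iff J^2_{(x,L(w))}\tilde T\in F\#\calP.$$
\end{lemma}

\begin{proof}
For $a\in\KK$ the map $t\mapsto w_j+at$ is either constant or a similarity of $\KK$, so $t\mapsto\ell(w_j+at)$ is harmonic near $0$. Hence the composition of $\ell$ with a $\KK$-affine function has a Hessian with zero hermitian part. By the Chain Rule, for $\KK$-linear $\Gamma$ the jets
$$i_\Gamma^*J^2_{(x,w)}T\quad\text{and}\quad i^*_{dL_w\circ\Gamma}J^2_{(x,L(w))}\tilde T$$
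differ only by a Hessian term with zero hermitian part. So one lies in $F$ exactly when the other does.

The $j$th component of $dL_w(v)$ is $e_j\Re(w_j^{-1}v_j)$ for some $e_j>0$. Every real linear functional on $\KK^n$ is the real part of a $\KK$-linear one. Therefore $dL_w\circ\Gamma$ ranges over all real linear maps $\KK^n\to\R^m$.

It remains to compare the Hessians $D$ of $T$ and $\tilde D$ of $\tilde T$ in the second variable. As above, $D$ has the same hermitian part as the form $v\mapsto\tilde D(dL_w(v))$. So $\tilde D\ge0$ implies $D_\KK\ge0$. Conversely, given $a\in\R^m$ put $v_j=w_ja_j/e_j$. Then $dL_w(v\theta)=(\Re\theta)a$, so $D_\KK(v)=\tilde D(a)/d$. Thus $D_\KK\ge0$ implies $\tilde D\ge0$.
\end{proof}

\subsection{Reduction to the real case}
An exhaustion of an invariant domain need not remain exhaustive in radial coordinates, since the domain may meet the hyperplanes $w_j=0$. We correct this by a reflection.

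\begin{proposition}\label{prop:transfer}
Let $F$ be a complex or quaternionic primitive subequation.
\begin{enumerate}
\item If $X\times\KK^m$ contains an invariant $F\#_\KK\calP^\KK$-pseudoconvex domain with connected fibres, then $X\times\R^m$ contains an $F\#\calP$-pseudoconvex domain with connected fibres.
\item If $F$ satisfies the real minimum principle then it satisfies the minimum principle over $\KK$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega\subset X\times\KK^m$ be an invariant domain with connected fibres, and let $u$ be a continuous $F\#_\KK\calP^\KK$-subharmonic exhaustion of it. Replacing $u$ by its maximum over each orbit, we may assume $u$ is invariant (Proposition \ref{prop:basic}(3)). Let $f$ be invariant and $F\#_\KK\calP^\KK$-subharmonic on $\Omega$, with marginal function $g$.

The functions $u$ and $f$ descend to functions $\tilde u$ and $\tilde f$ on the open set
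$$\tilde\Omega=\{(x,L(w)):(x,w)\in\Omega,\ w\in(\KK^*)^m\}.$$
Test functions for $\tilde u$ and $\tilde f$ pull back to test functions for $u$ and $f$. So $\tilde u$ and $\tilde f$ are $F\#\calP$-subharmonic by Lemma \ref{lem:radial}. The hyperplanes $w_j=0$ have real codimension at least $2$, so $\Omega_x\cap(\KK^*)^m$ is connected and dense in $\Omega_x$. Hence $\pi(\tilde\Omega)=\pi(\Omega)$, the fibres of $\tilde\Omega$ are connected and, by upper-semicontinuity of $f$, the marginal function of $\tilde f$ is $g$.

Since $\{u\le c\}$ is compact, the set $\{\tilde u\le c\}$ is closed in $\KK^n\times\R^m$. On this set $x$ is bounded and each $y_j$ is bounded above. In particular $\tilde u(x,y)+|y|^2$ is a locally convex exhaustion of $\tilde\Omega_x$, so $\tilde\Omega_x$ is convex.

Fix $(x_0,y_0)\in\tilde\Omega$, and let $V=\{x:(x,y_0)\in\tilde\Omega\}$. For $\epsilon>0$ put $\rho_\epsilon(y)=y_0-\epsilon(y-y_0)$ and
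\begin{align*}
\Omega^\epsilon&=\{(x,y)\in\tilde\Omega:(x,\rho_\epsilon(y))\in\tilde\Omega\},\\
u^\epsilon(x,y)&=\max\{\tilde u(x,y),\ \tilde u(x,\rho_\epsilon(y))\}.
\end{align*}
By Lemma \ref{lem:slices}, the continuous function $u^\epsilon$ is $F\#\calP$-subharmonic on $\Omega^\epsilon$. The sets $\{u^\epsilon\le c\}$ are closed in $\KK^n\times\R^m$, and on them each $y_j$ is now bounded on both sides, so they are compact. Thus $\Omega^\epsilon$ is an $F\#\calP$-pseudoconvex domain with convex fibres, which proves (1).

Because the fibres of $\tilde\Omega$ are convex, $\pi(\Omega^\epsilon)=V$ and $\Omega^\epsilon$ increases to $\tilde\Omega\cap\pi^{-1}(V)$ as $\epsilon\searrow0$. So the marginal functions of $\tilde f|_{\Omega^\epsilon}$ decrease to $g$ on $V$. If $F$ satisfies the real minimum principle, these are $F$-subharmonic, and hence so is $g|_V$. As $x_0\in\pi(\Omega)$ was arbitrary, $g$ is $F$-subharmonic. Taking $f=u$ and using Lemma \ref{lem:marginal} shows that $\pi(\Omega)$ is $F$-pseudoconvex. This proves (2).
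\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of the Main Theorem in the complex and quaternionic cases]
If (1) holds, the principle follows from Propositions \ref{prop:sufficient} and \ref{prop:transfer}(2). If (2) holds, it is vacuous by Propositions \ref{prop:domains} and \ref{prop:transfer}(1).

Suppose (2) fails. By Proposition \ref{prop:domains} there is a ball $\Omega\subset X\times(-\infty,0)$ with a smooth $F\#\calP$-subharmonic exhaustion $u$. For any such ball,
$$\hat\Omega=\{(x,w)\in X\times\KK^*:(x,\ell(w))\in\Omega\}$$
is an invariant connected domain with connected fibres. By Lemma \ref{lem:radial}, $u(x,\ell(w))$ is an $F\#_\KK\calP^\KK$-subharmonic exhaustion of it. So the principle is not vacuous.

If (1) fails as well, take $\Omega,u,u_0,u_1$ from Proposition \ref{prop:necessary}. By Lemma \ref{lem:radial} the function $\max_iu_i(x,\ell(w))$ is invariant and $F\#_\KK\calP^\KK$-subharmonic on $\hat\Omega$. It has the same marginal function as $\max\{u_0,u_1\}$, so the principle fails.
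\end{proof}

\begin{remark}
Proposition \ref{prop:transfer} does not assume constant coefficients. So if the subequation in Theorem \ref{thm:variable} is complex or quaternionic, then it also satisfies the minimum principle over $\KK$.
\end{remark}

\appendix

\section{Facts about Viscosity Subsolutions}\label{appendix}

\subsection{Basic properties}

\begin{proposition}\label{prop:basic}
Let $F$ be a primitive subequation.
\begin{enumerate}
\item The maximum of two $F$-subharmonic functions is $F$-subharmonic.
\item A decreasing limit of $F$-subharmonic functions is $F$-subharmonic.
\item If a family of $F$-subharmonic functions is locally uniformly bounded above, then the upper-semicontinuous regularisation of its supremum is $F$-subharmonic.
\item A real-valued function is $\calP$-subharmonic if and only if it is locally convex.
\item A connected open subset of $\R^m$ with a locally convex exhaustion is convex.
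\end{enumerate}
\end{proposition}

For (1)--(4) see \cite[Theorem 2.6 and Example 14.2]{HL2}, and for (5) see \cite[Theorem 2.1.25]{Hormander}.

\subsection{The theorem on sums}
Let $v$ be real-valued and upper-semicontinuous near $x$. We call $(\xi,Y)$ a \emph{limiting upper jet} of $v$ at $x$ if there are test functions $\psi_j$ for $v$ at points $x_j$ with $J^2_{x_j}\psi_j\to(x,v(x),\xi,Y)$. The following is the standard special case of \cite[Theorem 3.2]{CIL}.

\begin{theorem}[Crandall--Ishii]\label{thm:sums}
Let $v_\pm$ be real-valued and upper-semicontinuous on an open set $U\subset\R^n$, and let $\alpha>0$. Suppose that
$$v_+(x^+)+v_-(x^-)-\frac\alpha2|x^+-x^-|^2$$
has a local maximum at $(\hat x^+,\hat x^-)\in U\times U$. Then there are $Y^\pm\in\Sym_n^2$ such that $(\pm\alpha(\hat x^+-\hat x^-),Y^\pm)$ is a limiting upper jet of $v_\pm$ at $\hat x^\pm$, and
$$-3\alpha\begin{pmatrix}\Id&0\\0&\Id\end{pmatrix}\le\begin{pmatrix}Y^+&0\\0&Y^-\end{pmatrix}\le3\alpha\begin{pmatrix}\Id&-\Id\\-\Id&\Id\end{pmatrix}.$$
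\end{theorem}

\subsection{Restriction to slices}

\begin{proof}[Proof of Lemma \ref{lem:slices}]
A test function for $f$ restricts to a test function on each slice through the point of contact. So (1) and (2) imply that $f$ is $F\#\calP$-subharmonic.

Conversely, suppose $f$ is $F\#\calP$-subharmonic. Let $\gamma$ be affine with linear part $\Gamma$, and let $\phi$ be a test function for $f(x,\gamma(x))$ at $x_0$. Adding $|x-x_0|^4$ to $\phi$ makes the contact strict without changing the jet. On a small closed ball in $\Omega$ centred at $(x_0,\gamma(x_0))$, let $(x_k,y_k)$ maximise
$$f(x,y)-\phi(x)-k|y-\gamma(x)|^2.$$
The maximum is non-negative and $f$ is bounded above on the ball, so $y_k-\gamma(x_k)\to0$. Upper-semicontinuity and strict contact then give $x_k\to x_0$ and $f(x_k,y_k)\to\phi(x_0)$.

For large $k$ the maximum is interior. So up to an additive constant, $\phi(x)+k|y-\gamma(x)|^2$ is a test function for $f$ at $(x_k,y_k)$. The second term is constant along graphs of slope $\Gamma$, so applying $i_\Gamma^*$ gives
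$$(x_k,\ f(x_k,y_k),\ \nabla\phi(x_k),\ \Hess_{x_k}\phi)\in F.$$
Letting $k\to\infty$ proves (1).

For (2), let $\psi$ be a test function for $f(x_0,\cdot)$ at $y_0$, and argue in the same way with $f(x,y)-\psi(y)-k|x-x_0|^2$. The condition $D\ge0$ gives $\Hess_{y_k}\psi\ge0$ at points $y_k\to y_0$, and so $\Hess_{y_0}\psi\ge0$.
\end{proof}

\end{document}
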